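\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{eg}[thm]{Example}
\newtheorem*{Out}{Outline of this paper}
\newtheorem*{NoCon}{Notation and Conventions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\AB}{\mathbb A}
\newcommand{\CB}{\mathbb C}
\newcommand{\GB}{\mathbb G}
\newcommand{\PB}{\mathbb P}
\newcommand{\QB}{\mathbb Q}
\newcommand{\OC}{\mathcal O}
\newcommand{\af}{\mathfrak a}
\newcommand{\lf}{\mathfrak l}
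\newcommand{\mf}{\mathfrak m}
\newcommand{\qf}{\mathfrak q}

\title[Small contractions for arbitrary intersections]{Small contractions from two smooth subvarieties with arbitrary intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Blow up a smooth variety along a smooth subvariety $A$, and then along the strict transform of a smooth subvariety $B$. Masamura and Yoshida obtained small contractions and flips in this way when $A\cap B$ is smooth. We prove that their criterion for a $K$-extremal small contraction, and their description of its target and flip, hold whenever the resulting variety is $\QB$-factorial. For $\dim A<\dim B$ we classify the intersections that give a smooth variety: exactly three types of singularities occur. For $\dim A\ge\dim B$ the contraction can fail to exist. As an application, the largest Picard number of a smooth Fano fourfold with such a small contraction is $5$.
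\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The ground field is $\CB$ throughout.

\subsection{Small contractions for arbitrary intersections}

Let $Y$ be a smooth quasi-projective variety. Let $A,B\subseteq Y$ be smooth subvarieties of codimensions $a,b\ge2$, neither of which contains the other, and put $Z=A\cap B$. We say that $(A,B)$ has \emph{excess} if some irreducible component of $Z$ has codimension $<a+b$. We consider three varieties over $Y$:
\begin{itemize}
\item $X$, the normalized blowup of $\Bl_AY$ along the strict transform $B'$ of $B$;
\item $X^+$, the variety obtained in the same way with $A$ and $B$ interchanged;
\item $X_0$, the normalized blowup of $Y$ along $A\cup B$.
\end{itemize}
This notation is kept in the whole paper.

For a curve and a surface in a fourfold, $X$ is Kawamata's example of a smooth variety with a $K$-extremal small contraction \cite{Kaw89}. Tsukioka \cite{Tsu22,Tsu23} gave versions in higher dimension. Masamura and Yoshida \cite[Theorems 0.1 and 0.2]{MY26} treated all codimensions, assuming that $Z$ is nonempty and smooth with all components of codimension $<a+b$. They showed that $X\to X_0$ is a small contraction, that it is $K_X$-extremal exactly for $a>b$, and that its flip is then $X^+$. They also covered the case $A\subseteq B$, in which $Z$ is automatically smooth. Masamura \cite{Mas26} has since treated any number of centers with simple normal crossings. For two centers, this condition again requires $Z$ to be smooth.

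Our first theorem makes no assumption on $Z$ itself. It may be singular, nonreduced, or of mixed dimension.

\begin{thm}[Proposition~\ref{prop:contraction} and Theorem~\ref{thm:main}]\label{intro:main}
Assume that $X$ is $\QB$-factorial. The following are equivalent:
\begin{enumerate}
\item $X$ admits a $K_X$-extremal small contraction over $Y$;
\item $a>b$ and $(A,B)$ has excess.
\end{enumerate}
If they hold, then the contraction is $X\to X_0$, and its flip is $X^+$.
\end{thm}

The hypothesis holds whenever $X$ is smooth, and whenever $Z$ is a local complete intersection (Corollary~\ref{cor:lci}). It cannot be omitted (Example~\ref{eg:veronese}).

If $Z$ is smooth, then $B'$ is defined by equations that are linear on the fibers of $\Bl_AY\to Y$. In general equations of higher degree are needed. The main point of the proof is that, when $a>b$, $\QB$-factoriality forces all the equations to be integral over the linear ones (Theorem~\ref{thm:linear}).

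\subsection{Classification of the smooth cases}

The purpose of the construction is to produce smooth varieties. We determine all the cases with $a>b$ in which it does so.

\begin{thm}[Theorem~\ref{thm:smooth} and Proposition~\ref{prop:standard}]\label{intro:smooth}
Assume that $a>b$. Then $X$ is smooth if and only if, \'etale locally at each singular point $z$ of $Z$, the ideal of $Z$ in $A$ is of one of the following types. All the functions $h_i$ and all matrix entries below vanish at $z$, and differentials are taken at $z$.
\begin{enumerate}
\item[(I)] The ideal is $h_0\cdot(h_1,\dots,h_b)$. If $b\ge3$, then $dh_0,\dots,dh_b$ are linearly independent. If $b=2$, then $dh_1,dh_2$ are linearly independent and $dh_0\ne0$.
\item[(II)] $b=3$, and the ideal is generated by the $2\times2$ minors of a $2\times3$ matrix $N$. The three entries of every nontrivial $\CB$-linear combination of the rows of $N$ have linearly independent differentials.
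\item[(III)] $b=5$, and the ideal is generated by the $4\times4$ Pfaffians of a skew-symmetric $5\times5$ matrix $N$. The ten entries above the diagonal have linearly independent differentials.
\end{enumerate}
If $X$ is smooth and $(A,B)$ has excess, then no normalization is needed in the definitions of $X$, $X_0$ and $X^+$, the variety $X^+$ is smooth, and the flip is standard.
\end{thm}

Theorems~\ref{intro:main} and~\ref{intro:smooth} together give the complete list of pairs $(A,B)$ for which $X$ is smooth and has a $K_X$-extremal small contraction over $Y$. The three types occur on projective varieties of dimensions $5$, $8$ and $16$ (Example~\ref{eg:types}). In each type the second center $B'$ is singular, although its blowup is smooth. In the generic instances its singularity is the cone over $\PB^1\times\PB^b$, over $\Gr(2,5)$, and over the spinor tenfold, respectively.

These three varieties also appear in the classification of special birational transformations of type $(2,1)$ by Fu and Hwang \cite{FH18}. We do not use their result, but like them we extract a topological constraint from a $\GB_m$-action. The relation between such actions and varieties with two projective bundle structures is studied in \cite{ORSW23}.

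For $a\le b$ the contraction of \cite{MY26} is not $K_X$-extremal. In this range its existence does depend on $Z$, even if $X$ is smooth.

\begin{thm}[Propositions~\ref{prop:aleb} and~\ref{prop:counter}]\label{intro:counter}
Assume that $a\le b$.
\begin{enumerate}
\item $X$ is smooth if and only if $B'$ is smooth. In that case, $X\dashrightarrow X_0$ is a morphism if and only if $B'=\PB_B(I_{Z/B})$.
\item For $a=16$ and every $b\ge16$, there is a pair with excess such that $X$ is smooth and has no small contraction over $Y$.
\end{enumerate}
\end{thm}

\subsection{Application to smooth Fano fourfolds}

The examples in \cite[Theorem 0.5]{MY26} include weak Fano fourfolds of Picard number up to $10$, but the only Fano one has Picard number $4$. Masamura and Yoshida leave open whether other ambient varieties and centers give Fano fourfolds of large Picard number. Using the results of \cite{Cas12,CRS22} on the Lefschetz defect, we find the exact bound.

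\begin{thm}[Theorem~\ref{thm:fano}]\label{intro:fano}
If $X$ is a smooth Fano fourfold with a small contraction over $Y$, then $\rho(X)\le5$. This bound is attained.
\end{thm}

\begin{Out}
Section~\ref{sec:prelim} sets up local equations for an arbitrary pair $(A,B)$. Theorem~\ref{intro:main} is proved in Section~\ref{sec:construction}, and Theorem~\ref{intro:smooth} in Section~\ref{sec:smooth}. Sections~\ref{sec:aleb} and~\ref{sec:fano} contain the proofs of Theorems~\ref{intro:counter} and~\ref{intro:fano}.
\end{Out}

\begin{NoCon}\leavevmode
\begin{itemize}
\item Subvarieties are closed and irreducible, and intersections carry their scheme structure. We put $\PB(\mathcal F)=\Proj\operatorname{Sym}\mathcal F$.
\item A \emph{contraction over $Y$} is a $Y$-morphism with connected fibers onto a normal variety projective over $Y$. It is \emph{small} if its exceptional locus is nonempty of codimension $\ge2$. It is \emph{$K_X$-extremal} if it has relative Picard number one and $-K_X$ is relatively ample.
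\item A flip is \emph{standard} if, \'etale locally on the base, it is the product of a smooth variety with the flip replacing the zero section of $\OC_{\PB^{p-1}}(-1)^{\oplus q}$ by that of $\OC_{\PB^{q-1}}(-1)^{\oplus p}$.
\item The integral closure of an ideal $J$ is $\overline J$. An ideal $J\subseteq I$ is a \emph{reduction} of $I$ if $I\subseteq\overline J$. Equivalently, $I$ and $J$ generate the same ideal on the normalized blowup of one of them. The two normalized blowups then coincide. An ideal generated by a regular sequence in a local ring has no proper reduction \cite{NR54}.
\item We write $X'=\Bl_AY$, with exceptional divisor $E'$, and $\pi\colon X\to X'$, $\varphi\colon X\to Y$ for the natural maps. We put $E=\pi^*E'$ and define $F$ by $I_{B'}\OC_X=\OC_X(-F)$.
\end{itemize}
\end{NoCon}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded rings and blowups}

Let $R$ be a finitely generated $\mathbb Z$-graded domain, so that $\GB_m$ acts on $\Spec R$. The fixed scheme $\Sigma$ is defined by the homogeneous elements of nonzero degree. For a homogeneous ideal $I$, the image of $V(I)$ in $\Spec R_0$ is $V(I\cap R_0)$. If $\Spec R$ is smooth at a fixed point, then so is $\Sigma$. If $\Spec R$ is smooth, then $V(R_{>0})\to\Sigma$ is a locally trivial fibration in affine spaces with linear action \cite{BB73}.

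\begin{lem}\label{lem:graded}
Assume that $R_0$ is regular and that $R_{-m}=s^mR_0$ for all $m\ge0$, where $0\ne s\in R_{-1}$. Let $\Theta$ be a $\QB$-Cartier divisor on the normalization of $\Spec R$, supported on $\{s=0\}$. Then, locally over $\Spec R_0$, $\Theta$ is a rational multiple of $\operatorname{div}(s)$.
\end{lem}

\begin{proof}
The normalization of $R$ is a graded subring of $R[1/s]=R_0[s^{\pm1}]$. We may assume that $R_0$ is local and $\Theta$ is Cartier. The fractional ideal $J$ of $\Theta$ is graded and invertible. Hence $1=\sum\alpha_i\beta_i$ with homogeneous $\alpha_i\in J$ and $\beta_i\in J^{-1}$ of opposite degrees. Some $\alpha_i\beta_i$ is a unit of $R_0$, and then $\alpha_i$ generates $J$. This generator is a unit of $R_0[s^{\pm1}]$, so it is a power of $s$ times a unit of $R_0$.
\end{proof}

\begin{lem}\label{lem:hyper}
Let $C$ be a subvariety of codimension $\ge2$ of a smooth variety $V$. Let $\tilde V$ be the normalized blowup along $C$, and let $F_C$ be the divisor defined by $I_C\OC_{\tilde V}$. Suppose that some $u\in I_C$ has nonzero differential at $p\in C$. Then, over a neighborhood of $p$:
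\begin{enumerate}
\item $u$ generates $I_C\OC_{\tilde V}$ at the generic points of $F_C$;
\item every $\QB$-Cartier divisor supported on $F_C$ is a multiple of $F_C$;
\item if $\tilde V$ is smooth, then so is $C$.
\end{enumerate}
\end{lem}

\begin{proof}
\'Etale locally, $V=H\times\AB^1_u$ and $I_C=(u)+J$ for a radical ideal $J\subseteq\OC_H$. The locus where $u$ is not a generator is finite over $\Bl_JH$, so its intersection with $F_C$ has codimension two in $\tilde V$. This proves (1). The locus where $u$ is a generator is the spectrum of $\bigoplus_{m\in\mathbb Z}\overline{J^m}u^{-m}$, where $J^m=\OC_H$ for $m\le0$. So (2) follows from (1) and Lemma~\ref{lem:graded}. The fixed scheme of this chart is $V(\overline J)=C$, which gives (3).
\end{proof}

\subsection{Local equations}

\begin{lem}\label{lem:model}
\'Etale locally at $z\in Z$, the triple $(Y,A,B)$ is given by
\[
Y=S\times\AB^c_x\times\AB^{a-c}_y\times\AB^{b-c}_v,\qquad I_A=(x,y),\qquad I_B=(x-f,v).
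\]
Here $S$ is a smooth affine variety, $z=(o,0,0,0)$, and $f=(f_1,\dots,f_c)$ consists of elements of $\mf^2$, where $\mf$ is the ideal of $o\in S$.
\end{lem}

\begin{proof}
Let $c$ be the codimension of $T_zA+T_zB$ in $T_zY$. Choose generators $x_1,\dots,x_c,y_1,\dots,y_{a-c}$ of $I_A$ such that the $dx_i$ vanish on $T_zB$. Choose $v_1,\dots,v_{b-c}\in I_B$ such that $dx,dv$ span the conormal space of $B$. Extend to a regular system of parameters $w,x,y,v$. In the henselization, the implicit function theorem gives $I_B=(x-\phi(w,y),v)$ with $\phi$ of order $\ge2$. Put $f=\phi(w,0)$ and replace $x$ by $x-\phi+f$. Since $\phi-f\in(y)$, we still have $I_A=(x,y)$.
\end{proof}

\begin{setup}\label{setup:local}
We call the triple in Lemma~\ref{lem:model} the \emph{local model}. In it, $Z\subseteq S$ is defined by $\af=(f_1,\dots,f_c)$, and $Z$ is smooth at $o$ if and only if $f=0$. The substitution $x\mapsto f-x$ shows that $(B,A)$ has a local model with the same $S$ and $f$. We shrink $S$ around $o$ freely. The map $\varphi$ is proper and $X$ is smooth over $Y\setminus Z$. So if $X$ is smooth over $z$, or a divisor on $X$ is $\QB$-Cartier over $z$, we may assume this on the whole model.

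A \emph{relation} is a homogeneous polynomial $P$ of positive degree over $\OC_S$ with $P(f)=0$. Let $\ell_1,\dots,\ell_n$ be nonzero generators of the module of linear relations. This module contains the Koszul relations $\kappa_{ij}(x)=f_ix_j-f_jx_i$. Inside $S\times\PB^{c-1}$, the relations define $S'=\Bl_\af S$, and the linear relations define $\PB_S(\af)$.

Let $U=S\times\AB^1_s\times\AB^c_\xi$, graded by $\deg s=-1$ and $\deg\xi_i=1$. Put $g_i=s\xi_i-f_i$ and
\[
\lf=(g_1,\dots,g_c,\ell_1(\xi),\dots,\ell_n(\xi)),\qquad
\qf=\lf+(P(\xi)\mid P\text{ a relation}).
\]
The charts of $X'$ are obtained from $U\times\AB^{a-c}_{\tilde y}\times\AB^{b-c}_v$ by setting one $\xi_i$ or one $\tilde y_j$ equal to $1$. The map to $Y$ is $x=s\xi$, $y=s\tilde y$, and $E'=\{s=0\}$.
\end{setup}

Globally, $X'=\PB_Y(I_A)$ contains the closed subscheme $\tilde B=\PB_B(I_{Z/B})$, which contains $B'$. Since $I_{Z/B}=I_A/I_{A\cup B}$, we have
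\begin{equation}\label{eq:union}
I_{A\cup B}\OC_{X'}=\OC_{X'}(-E')\cdot I_{\tilde B}.
\end{equation}

\begin{lem}\label{lem:ideals}
In the local model,
\[
I_{A\cup B}=I_AI_B+(\ell_1(x),\dots,\ell_n(x)),\qquad I_{\tilde B}=\lf+(v),\qquad I_{B'}=\qf+(v).
\]
\end{lem}

\begin{proof}
Write $h\in I_A\cap I_B$ as $\sum\alpha_ix_i+\sum\beta_jy_j$. Modulo $I_AI_B$ we may assume that $\alpha_i,\beta_j\in\OC_S[y]$. As $y_jx_i\equiv y_jf_i$, we may also assume that $\alpha_i\in\OC_S$. Restriction to $B$ gives $\sum\alpha_if_i+\sum\beta_jy_j=0$ in $\OC_S[y]$, so both sums vanish. This proves the first formula, and the second follows from \eqref{eq:union}.

For the third, we need the kernel of the graded map $\OC_S[s,\xi]\to\OC_S[s^{\pm1}]$, $\xi\mapsto f/s$. Modulo the $g_i$, a homogeneous element is a form in $\xi$ or lies in $s^m\OC_S$. Hence the kernel is $\qf$.
\end{proof}

\begin{rem}\label{rem:hyper}
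In the chart $\xi_i=1$, the function $x_i-f_i=s-f_i$ has nonzero differential. If $c<b$, so does $v_1$ in every chart. Thus Lemma~\ref{lem:hyper} applies to $B'\subseteq X'$, with $u\in I_B$, except at the points with $\xi=0$ in the case $c=b<a$. In particular, it applies everywhere if $a\le b$.
\end{rem}

\subsection{An action of \texorpdfstring{$\SL$}{SL2}}

Let $L=\Bl_\lf U\subseteq U\times\PB^{c+n-1}$, with homogeneous coordinates $\eta_i$ and $\lambda_j$ corresponding to $g_i$ and $\ell_j(\xi)$. On each standard chart, let $t$ be the corresponding generator of $\lf$. For a linear relation $\ell$ put $\lambda(\ell)=\ell(\xi)/t$, an $\OC_S$-linear combination of the $\lambda_j$. Then
\begin{equation}\label{eq:relations}
s\xi_i-t\eta_i=f_i,\quad \ell_j(\xi)=t\lambda_j,\quad \ell_j(\eta)=s\lambda_j,\quad \xi_i\eta_j-\xi_j\eta_i=\lambda(\kappa_{ij}).
\end{equation}
It follows that the chart $\eta_i=1$ has coordinate ring
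\begin{equation}\label{eq:etachart}
\OC_S[\eta]\bigl[s,\ell_1(\eta)/s,\dots,\ell_n(\eta)/s\bigr][\xi_i],
\end{equation}
where $s$, $\xi_i$ and the $\eta_j$ with $j\ne i$ are algebraically independent over $\OC_S$. This chart is the product of $\AB^1$ with a chart of the deformation to the normal cone of $\PB_S(\af)\subseteq S\times\PB^{c-1}$.

A chart $\lambda_j=1$ has coordinate ring $R=\OC_S[\lambda][\xi,\eta]$, with $\lambda,\xi,\eta$ of degrees $0,1,-1$. Here $\OC_S[\lambda]$ is the ring of a chart of $Q$, the closure of the image of $L\dashrightarrow S\times\PB^{n-1}$.

\begin{lem}\label{lem:sl2}
The group $\SL$ acts on $R$, trivially on $\OC_S[\lambda]$ and by the standard representation on each pair $(\xi_i,\eta_i)$. Moreover,
\[
R^{\SL}=\OC_S[\lambda],\qquad R/(\xi,\eta)=\OC_S[\lambda]/(\lambda(\kappa_{ij})\mid i<j).
\]
\end{lem}

\begin{proof}
Take the chart $\lambda_1=1$. Regard $s,t,\xi,\eta$ as independent coordinates, and define $W\subseteq S\times\AB^{2c+2}$ by $s\xi-t\eta=f$ and $(t,s)\ne0$. It is a bundle of affine spaces over $S\times(\AB^2\setminus0)$, on which $\SL$ acts through the pairs $(\xi_i,\eta_i)$ and $(t,s)$. On $W$ we have $(\ell_j(\xi),\ell_j(\eta))=\lambda_j\cdot(t,s)$ with invariant functions $\lambda_j$.

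The rescaling $(t,\eta)\mapsto(\tau^{-1}t,\tau\eta)$ multiplies $\lambda_1$ by $\tau$, so the invariant hypersurface $\lambda_1=1$ is integral. Its open subset $t\ne0$ is the subset $\ell_1(\xi)\ne0$ of $U$. Thus $R$ is an $\SL$-stable subring of its function field.

The invariants of $\SL$ in a polynomial ring on pairs $(\xi_i,\eta_i)$ are generated by the $\xi_i\eta_j-\xi_j\eta_i$. Since taking invariants is exact, both formulas follow from \eqref{eq:relations}.
\end{proof}

\begin{lem}\label{lem:codim}
If $c\ge2$ and $f\ne0$, then $\{\xi=0\}$ has codimension $\ge2$ in $L$.
\end{lem}

\begin{proof}
In the ring \eqref{eq:etachart}, $\xi_i$ is a prime element. Modulo $\xi_i$ we have $\xi_j\equiv(f_j-f_i\eta_j)/s$, which is nonzero for some $j\ne i$. This settles the locus $\eta\ne0$. Where $\xi=\eta=0$ we have $s=0$ by \eqref{eq:relations}, so this locus injects into $Q$. The module of linear relations has rank $c-1$, and therefore $\dim Q=\dim S+c-2=\dim L-3$.
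\end{proof}

\section{General construction of small contractions and flips}\label{sec:construction}

In this section we prove Theorem~\ref{intro:main}. We call $(A,B)$ \emph{integrally linear} if $I_{\tilde B}$ is a reduction of $I_{B'}$. By \eqref{eq:union}, this means that
\begin{equation}\label{eq:linear}
I_{A\cup B}\OC_X=\OC_X(-E-F).
\end{equation}
Masamura and Yoshida prove \eqref{eq:linear} for smooth $Z$ and construct their contraction from it, and we follow them in the latter step. The condition holds if $I_{Z/B}$ is of linear type, since then $\tilde B=B'$. For the behavior of such ideals under blowups, see \cite{Kee93}.

\begin{lem}\label{lem:symmetric}
In the local model, the following are equivalent:
\begin{enumerate}
\item $(A,B)$ is integrally linear;
\item $\lf$ is a reduction of $\qf$;
\item on $S\times\PB^{c-1}$, the ideal of $\PB_S(\af)$ is a reduction of the ideal of $S'$.
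\end{enumerate}
In particular, $(A,B)$ is integrally linear if and only if $(B,A)$ is.
\end{lem}

\begin{proof}
If $f=0$ or $c\le1$, the relations are generated by the linear ones and all three statements hold. Assume that $f\ne0$ and $c\ge2$. Lemma~\ref{lem:ideals} shows that (2) implies (1). To pass from (1) to (3), restrict to the subvariety $s=f_i$, $\tilde y=v=0$ of the chart $\xi_i=1$. If (3) holds, then $\qf\subseteq\overline\lf$ where $\xi\ne0$. So for every relation $P$, the function $P(\xi)/t$ is regular on the normalization of each chart of $L$ outside $\{\xi=0\}$. It is regular everywhere by Lemma~\ref{lem:codim}, which gives (2).
\end{proof}

The next theorem is the central step.

\begin{thm}\label{thm:linear}
Assume that $a>b$ and that the strict transform $E_0\subseteq X$ of $E'$ is $\QB$-Cartier. Then $(A,B)$ is integrally linear.
\end{thm}

\begin{proof}
We work in the local model and may assume that $f\ne0$ and $c\ge2$. As $a>b\ge c$, the variety $X'$ has a chart $\tilde y_1=1$. Over this chart, consider the open subset of $X$ on which $t=g_i$ generates $I_{B'}\OC_X$. It is the product of an affine space with the normalization $T_i$ of $\Spec R_i$, where
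\[
R_i=\OC_S\bigl[s,\xi,\eta,P(\xi)/t\mid P\text{ a relation}\bigr],\qquad \eta_j=g_j/t.
\]
The $T_i$ glue to an open subset $T^\circ$ of the normalized blowup of $\qf$. The strict transform of $\{s=0\}\subseteq U$ in $T^\circ$, again denoted by $E_0$, is $\QB$-Cartier.

\begin{claim}\label{claim:irreducible}
The divisor $\{s=0\}\subseteq T^\circ$ has no component other than $E_0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:irreducible}]
If $P$ has degree $d$, then $P(\xi)/t\in R_i$ has degree $d$. Put $x=s\xi=f+t\eta$. The polynomial $s^dP(\xi)=P(x)$ lies in $(x)\cap(x-f)$. By the first formula of Lemma~\ref{lem:ideals}, applied without $y$ and $v$, the element $s^dP(\xi)/t$ lies in the ideal $(x,\ell_1(\eta),\dots,\ell_n(\eta))$ of $\OC_S[t,\eta]$. Inspecting monomials in the generators of $R_i$, we obtain
\[
(R_i)_0=\OC_S[t,\eta],\quad (R_i)_{-m}=s^m(R_i)_0,\quad s(R_i)_1=(x,\ell_1(\eta),\dots,\ell_n(\eta)).
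\]
The ring $(R_i)_0$ is a polynomial ring over $\OC_S$. The quotient maps glue to a morphism $\gamma\colon T^\circ\to\Bl_{(x-f)}(S\times\AB^c)$. By the last formula, $\gamma(\{s=0\})$ is a copy of $\PB_S(\af)$, which is connected.

The image of each component of $\{s=0\}$ is closed. By Lemma~\ref{lem:graded}, $\gamma(E_0)$ is disjoint from the image of every other component. So there is no other component.
\end{proof}

Let $P$ be a relation of degree $d$, and put
\[
h=\frac{P(\eta)}s=\frac{P(s\xi-f)}{st^d}.
\]
The numerator on the right is divisible by $s$, and $t$ is a unit at the generic point of $E_0\cap T_i$. By Claim~\ref{claim:irreducible}, $h$ is regular on $T_i$.

\begin{claim}\label{claim:vanishing}
If $d\ge2$, then $P(\xi)/t$ vanishes at every point $p\in T_i$ with $\xi(p)=0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:vanishing}]
We may assume that $t(p)=0$. Regard $t$ as an independent variable, and let $\mathcal R=\OC_U[t,\qf/t]$ be the extended Rees algebra, with $\eta_j=g_j/t$. In the normalization of $\Spec\mathcal R$, the locus $\eta_i\ne0$ is $T_i\times\GB_m$, and $T_i$ is the slice $\eta_i=1$. The function $h$, given by the same formula, is homogeneous for this factor $\GB_m$, so it is regular on this locus.

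The substitution $s\mapsto s+\tau t$ defines an action of $\GB_a$ on $\mathcal R$. It sends $\eta$ to $\eta+\tau\xi$, and fixes $\OC_S$, $t$, $\xi$ and all the generators $P(\xi)/t$. It therefore fixes every point of $\Spec\mathcal R$ with $\xi=t=0$. The action lifts to the normalization, and the orbit of $p$ is finite and connected. Thus $p$ is a fixed point.

Consequently the derivation $\delta=t\,\partial/\partial s$ maps the local ring at $p$ into its maximal ideal. As a polynomial in $s$, the function $h$ has degree $d-1$ and leading coefficient $P(\xi)/t^d$. Hence
\[
\delta^{d-1}h=(d-1)!\,P(\xi)/t,
\]
and this vanishes at $p$ because $d\ge2$.
\end{proof}

The ring $(R_i)_{\ge0}$ is generated over $(R_i)_0$ by the $\xi_j$, the $\ell_j(\xi)/t$, and finitely many elements $s^mP(\xi)/t$ with $d=\deg P\ge2$ and $0\le m<d$. By Claim~\ref{claim:vanishing}, the latter are nilpotent modulo $(\xi)R_i$. They have positive degree, so they are also nilpotent modulo $(\xi)(R_i)_{\ge0}$. By the graded Nakayama lemma, $(R_i)_{\ge0}$ is finite over $(R_i)_0[\xi,\ell_j(\xi)/t]$. It follows that $R_i$ is finite over the ring \eqref{eq:etachart}.

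So $P(\eta)/s$ is integral over \eqref{eq:etachart} for every relation $P$. Setting $\xi_i=0$ in an equation of integral dependence, we see that it is integral over the extended Rees algebra of $(\ell_1(\eta),\dots,\ell_n(\eta))\subseteq\OC_S[\eta]$. Thus $P(\eta)$ is integral over this ideal. This is condition (3) of Lemma~\ref{lem:symmetric}.
\end{proof}

\begin{prop}\label{prop:factorial}
The variety $X$ is $\QB$-factorial if and only if $F$ is irreducible. In this case $X$ is locally factorial, its $\varphi$-exceptional prime divisors are $E$ and $F$, their classes form a basis of $N^1(X/Y)$, and
\[
K_X=\varphi^*K_Y+(a-1)E+(b-1)F.
\]
\end{prop}

\begin{proof}
Exactly one component $F_0$ of $F$ dominates $B'$, and it has multiplicity one. If $F$ is irreducible, it is thus a prime Cartier divisor with smooth complement, and the remaining assertions follow.

Conversely, assume that $X$ is $\QB$-factorial. Apply Lemma~\ref{lem:hyper}(2) to $F_0$. By Remark~\ref{rem:hyper}, any other component of $F$ lies over $\{\xi=0\}$ in a local model with $c=b<a$. There $f\ne0$, since $A\nsubseteq B$. By Theorem~\ref{thm:linear} and Lemma~\ref{lem:symmetric}, the part of $X$ over a chart $\tilde y_j=1$ is finite over $L\times\AB^{a-c-1}$. By Lemma~\ref{lem:codim} it has no divisor over $\{\xi=0\}$.
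\end{proof}

Suppose that $(A,B)$ has excess, and let $Z_1$ be a component of $Z$ of codimension $<a+b$. Its preimage in $X'$ has dimension $\dim Z_1+a-1\ge\dim B$, so it is not contained in $B'$. Hence some fiber $\PB^{a-1}$ over $Z_1$ contains a line that meets $B'$ and is not contained in $B'$. The strict transform $e\subseteq X$ of this line satisfies
\begin{equation}\label{eq:e}
E\cdot e=-1,\qquad F\cdot e\ge1.
\end{equation}

\begin{prop}\label{prop:contraction}
Assume that $X$ is $\QB$-factorial and that $(A,B)$ is integrally linear and has excess. Then $X\dashrightarrow X_0$ is a small contraction $\psi$ with $\rho(X/X_0)=1$. It is $K_X$-extremal if and only if $a>b$. The variety $X^+$ is its flip if $a>b$, and its flop if $a=b$.
\end{prop}

\begin{proof}
By \eqref{eq:linear}, $\psi$ is a morphism and $-E-F$ is the pullback of a divisor that is ample over $Y$. By \eqref{eq:union}, $X$ is the normalized blowup of $I_AI_{A\cup B}$. So $\psi$ is the normalized blowup of $I_A\OC_{X_0}$, and $-E$ is $\psi$-ample. By \eqref{eq:e}, $\psi$ contracts $e$. It is an isomorphism over $Y\setminus Z$, so it contracts neither $E$ nor $F$. By Proposition~\ref{prop:factorial}, $\psi$ is small, $\rho(X/X_0)=1$, and $K_X\equiv(a-b)E$ over $X_0$.

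Assume that $a\ge b$. Let $E^+$ and $F^+$ be the analogues of $E$ and $F$ on $X^+$, lying over $B$ and $A$ respectively. By Lemma~\ref{lem:symmetric}, $X^+$ is the normalized blowup $\psi^+\colon X^+\to X_0$ of $I_B\OC_{X_0}$. The divisor $-E^+$ is $\psi^+$-ample, and $E^++F^+$ is a pullback from $X_0$.

We show that $\psi^+$ contracts no divisor. Such a divisor would lie over $Z$, so it would be a component of $F^+$. Apply Remark~\ref{rem:hyper} and Lemma~\ref{lem:hyper}(1) to $(B,A)$. At the generic point of this component we get $I_A\OC_{X^+}=\OC_{X^+}(-F^+)$. Hence $I_AI_B$ and $I_{A\cup B}$ generate the same ideal there. As $I_{A\cup B}\OC_{X_0}$ is invertible, the same holds at the image point in $X_0$. Then $I_B\OC_{X_0}$ is invertible near that point and $\psi^+$ is an isomorphism over it, a contradiction.

Thus $X$ and $X^+$ are isomorphic in codimension one, and $E,F$ correspond to $F^+,E^+$. Over $X_0$ we have $K_{X^+}\equiv(a-b)F^+$, and $F^+$ is $\psi^+$-ample. This proves the last assertion.
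\end{proof}

\begin{thm}\label{thm:main}
Assume that $X$ is $\QB$-factorial. Then $X$ admits a $K_X$-extremal small contraction over $Y$ if and only if $a>b$ and $(A,B)$ has excess. The contraction is then $\psi\colon X\to X_0$.
\end{thm}

\begin{proof}
If $a>b$ and there is excess, apply Theorem~\ref{thm:linear} and Proposition~\ref{prop:contraction}.

By Proposition~\ref{prop:factorial}, $\overline{\mathrm{NE}}(X/Y)$ has two extremal rays. One is contracted by $\pi$; it is $K_X$-negative and its curves cover $F$. A small contraction over $Y$ must contract exactly the other ray, so it is unique. Suppose that it exists and is $K_X$-extremal.

If there is no excess, then $f$ is a regular sequence in every local model. The relations are then generated by the $\kappa_{ij}$, so $\qf=(g_1,\dots,g_c)$ and $I_B\OC_X=\OC_X(-F)$. Thus $-F$ is nef over $Y$, and the second ray is spanned by lines in the fibers over $A\setminus Z$. These cover a dense subset of $E$, a contradiction.

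So there is excess. Since $K_X$ is negative on both rays, \eqref{eq:e} gives $0>K_X\cdot e\ge b-a$.
\end{proof}

\begin{cor}\label{cor:lci}
If $Z$ is a local complete intersection, then $X$ is locally factorial and $(A,B)$ is integrally linear. So Proposition~\ref{prop:contraction} applies whenever there is excess.
\end{cor}

\begin{proof}
Here $\tilde B=B'=\Bl_ZB$ is a local complete intersection. The exceptional divisor of $\Bl_{B'}X'$ is a projective bundle over $B'$. It is therefore an integral Cartier divisor with smooth complement, and $\Bl_{B'}X'$ is locally factorial by Nagata's criterion.
\end{proof}

\begin{eg}\label{eg:veronese}
Take the local model with $S=\AB^2$, $f=(w_1^2,w_1w_2,w_2^2)$ and $a>b=3$. The scheme $\tilde B$ contains the whole fiber $\PB^{a-1}$ of $X'$ over the origin, whereas $B'$ satisfies $\xi_1\xi_3=\xi_2^2$. Near a general point of this fiber, $X=X'$ and $I_{\tilde B}$ is not invertible. So $X\dashrightarrow X_0$ is not a morphism, although $a>b$ and there is excess.
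\end{eg}

\section{Classification of the smooth cases}\label{sec:smooth}

In this section $a>b$, and we prove Theorem~\ref{intro:smooth}. Over the smooth points of $Z$, the center $B'$ is smooth and so is $X$. We begin with the consequences of smoothness over a singular point.

\begin{setup}\label{setup:smooth}
Consider a local model with $f\ne0$ in which $X$ is smooth. Let $T$ be the normalization of $L$. Let $\Sigma$ be the fixed locus of $\GB_m$ in the open subset $\lambda\ne0$ of $T$, and let $\Sigma_o$ be its reduced fiber over $o$.
\end{setup}

\begin{lem}\label{lem:first}
In Setup~\ref{setup:smooth}, we have $c=b$, and $\af$ needs $c$ generators at every singular point of $Z$. The varieties $T$ and $S'$ are smooth, and $S'=\PB_S(\af)$.
\end{lem}

\begin{proof}
The fixed scheme of $V(\qf)\subseteq U$ is $Z$. So $V(\qf)$ is singular at $(z',0,0)$ whenever $Z$ is singular at $z'$. By Lemma~\ref{lem:hyper}(3) in the chart $\tilde y_1=1$, no element of $\qf+(v)$ has nonzero differential there. Hence there is no variable $v$, and all coefficients of the linear relations vanish at $z'$. This proves the first sentence.

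By Theorem~\ref{thm:linear} and Lemma~\ref{lem:symmetric}, the part of $X$ over that chart is $T\times\AB^{a-c-1}$, so $T$ is smooth. In the chart $\xi_i=1$, the center $B'$ is the product of a chart of $S'$ with $\AB^{a-c}$. It is smooth by Remark~\ref{rem:hyper} and Lemma~\ref{lem:hyper}(3). The ideal of $S'$ therefore has no proper reduction, and Lemma~\ref{lem:symmetric} gives $S'=\PB_S(\af)$.
\end{proof}

In particular $S'$ contains $\{o\}\times\PB^{c-1}$. Let $G$ be the restriction to this fiber of the conormal bundle of $S'\subseteq S\times\PB^{c-1}$, twisted by $\OC(1)$. It has rank $c-1$ and is generated by the sections $\ell_1,\dots,\ell_n$. We write $\deg G$ for its degree on a line.

\begin{lem}\label{lem:bundles}
In Setup~\ref{setup:smooth}, after shrinking $S$, there is an integer $k\ge1$ with the following properties.
\begin{enumerate}
\item $\Sigma$ is smooth of codimension $2k$ in $T$, and its ideal is $(\xi,\eta)$.
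\item $\PB(G)$ is a $\PB^{k-1}$-bundle over $\Sigma_o$. The fibers are embedded linearly in $\PB^{c-1}$ and are contracted by the map $\PB(G)\to\PB^{n-1}$ given by the $\ell_j$.
\item If $k\ge2$, then $k=c-\deg G$, and $k$ divides $c$ or $c-1$.
\item If $Z$ is smooth of codimension $r<c$ in $S$ at some point, then $k=r+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the ring of a chart $\lambda_j=1$ of $L$, and let $\overline R$ be its normalization. The elements of positive degree of $R$ lie in $(\xi)$, and those of negative degree lie in $(\eta)$. By integrality, $\Sigma^-=V(\overline R_{>0})$ equals $\{\xi=0\}$ as a set, and $\Sigma$ equals $\{\xi=\eta=0\}$. In particular $\Sigma$ is finite over $Q$, hence projective over $S$.

A fiber of $\Sigma^-\to\Sigma$ is an affine space $\AB^k$ with coordinates of negative degree. The $\eta_i$ have degree $-1$, so they are linear forms on it. Their only common zero is the origin, so they span all linear forms. The action of $\SL$ lifts to $\overline R$, and its Weyl element reverses degrees and interchanges $\xi$ and $\eta$ up to sign. This proves (1), with $k$ locally constant on $\Sigma$.

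Let $\Phi\subseteq T$ be the locus over $o$ where $\xi=0$, $\eta\ne0$ and $\lambda\ne0$. It is the part of $\Sigma^-\setminus\Sigma$ over $\Sigma_o$. So $\Phi/\GB_m$ is a $\PB^{k-1}$-bundle over $\Sigma_o$, whose fibers are embedded linearly by $\eta$ and contracted by $\lambda$.

We now describe $\Phi$ in the charts \eqref{eq:etachart}. These are smooth by Lemma~\ref{lem:first}, so they are also charts of $T$. On $\Phi$ we have $s=0$, since $s\lambda_j=\ell_j(\eta)$ and the $\ell_j$ vanish at $o$. The locus $s=\xi_i=0$ is the normal bundle of $S'$. On it, the other $\xi_j$ are the linear functions given by the differentials of $f_j-f_i\eta_j$. These vanish over $o$ because $\af\subseteq\mf^2$. Hence $(\eta,\lambda)$ identifies $\Phi/\GB_m$ with $\PB(G)\subseteq\PB^{c-1}\times\PB^{n-1}$. This proves (2). It also shows that $\Sigma_o$ is nonempty and irreducible, so $k$ is constant on $\Sigma$ after shrinking $S$.

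For (3), take a line in a general fiber of $\PB(G)\to\Sigma_o$. Its anticanonical degree is $k$. The tautological divisor has degree $0$ on it, so the canonical bundle formula for $\PB(G)\to\PB^{c-1}$ gives the value $c-\deg G$. Next, compare Poincar\'e polynomials for the two bundle structures. We find that $1+\dots+q^{k-1}$ divides
\[
(1+\dots+q^{c-1})(1+\dots+q^{c-2}).
\]
Evaluating at a primitive $k$-th root of unity completes (3).

For (4), change generators near the given point so that $f=(f_1,\dots,f_r,0,\dots,0)$, with $f_1,\dots,f_r$ part of a coordinate system. Then $\lf=(g_1,\dots,g_r,\xi_{r+1},\dots,\xi_c)$. At a fixed point of the chart $t=\xi_c$, the coordinates of negative degree are $s,\eta_1,\dots,\eta_r$.
\end{proof}

\begin{prop}\label{prop:shapes}
In Setup~\ref{setup:smooth}, one of the following holds at $o$.
\begin{enumerate}
\item[(i)] $\af=h_0\cdot(h_1,\dots,h_c)$, with all $h_i\in\mf$ and $dh_1,\dots,dh_c$ linearly independent.
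\item[(ii)] $c=3$, and $\af$ has height $2$ and is generated by the $2\times2$ minors of a $2\times3$ matrix $N$ with entries in $\mf$.
\item[(iii)] $c=5$, and $\af$ has height $3$ and is generated by the $4\times4$ Pfaffians of a skew-symmetric $5\times5$ matrix $N$ with entries in $\mf$.
\end{enumerate}
Moreover, $k=3$ in case (ii) and $k=4$ in case (iii).
\end{prop}

\begin{proof}
Write $f_i=h_0h_i$, where $h_1,\dots,h_c$ have no common factor. The ideal $J=(h_1,\dots,h_c)$ is proper, because $\af$ needs $c\ge2$ generators. Let $r$ be its height at $o$, so that $2\le r\le c$.

Suppose that $r=c$. Then $h=(h_1,\dots,h_c)$ is a regular sequence, and $S'=\PB_S(J)$ is defined by $h\wedge\eta=0$. Smoothness of $S'$ means that $dh\colon T_oS\to\CB^c/\CB\eta$ is surjective for every $\eta\ne0$. If the image of $dh$ lay in a hyperplane, a nonzero $\eta$ in that hyperplane would violate this. So the $dh_i$ are independent. Finally $h_0\in\mf$ since $\af\subseteq\mf^2$. This is (i).

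Suppose that $r<c$. Let $z_1$ be a general point of a component of $V(J)$ of codimension $r$ through $o$. As $\PB_S(\af)$ is irreducible, its fiber over $z_1$ has dimension at most $r-1$. So $\af\cong J$ needs exactly $r$ generators at $z_1$. By Lemma~\ref{lem:first}, $Z$ is smooth of codimension $r$ there, and Lemma~\ref{lem:bundles}(4) gives $k=r+1\ge3$. If $h_0(o)=0$, the same argument at a general point of $\{h_0=0\}$ would give $k=2$. Hence $\af=J$.

A line in the fiber of $S'$ over $z_1$ has $K_{S'}$-degree $1-r$. So the normal bundle of $S'$ in $S\times\PB^{c-1}$ has degree $c-r+1$ on it. Specializing to a line over $o$, we get $\deg G=(c-1)-(c-r+1)=r-2$. By Lemma~\ref{lem:bundles}(3), $c=2k-3$, and $k$ divides $2k-3$ or $2k-4$. Therefore
\[
(r,c,k)=(2,3,3)\quad\text{or}\quad(3,5,4).
\]

In these cases $\dim\Sigma_o=2c-2-k$ is $1$ and $4$, respectively. By Lemma~\ref{lem:bundles}(2), $G$ is generated by two, respectively five, general linear combinations of the $\ell_j$. By Nakayama's lemma they cut out $S'$ over a neighborhood of $o$. Hence they generate the linear relations outside $Z$. Over $\OC=\OC_{S,o}$ we obtain complexes
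\[
0\to\OC^2\to\OC^3\xrightarrow{f}\OC,\qquad\text{respectively}\qquad
0\to\OC\to\OC^5\to\OC^5\xrightarrow{f}\OC.
\]
The first term of the second complex is the kernel of the next map, which is reflexive of rank one and hence free.

Each complex has length $r$ and is split exact outside $Z$, which has codimension $r$. By the exactness criterion of \cite{BE73}, it is a free resolution of $\OC/\af$. In the first case the Hilbert--Burch theorem gives (ii). In the second, $\af$ is a Gorenstein ideal of height $3$ with five minimal generators. By \cite[Theorem 2.1]{BE77}, such an ideal is generated by the Pfaffians of a matrix as in (iii), whose rows generate the linear relations.
\end{proof}

\begin{thm}\label{thm:smooth}
Let $z$ be a singular point of $Z$. Then $X$ is smooth over $z$ if and only if $I_{Z/A}$ is of type (I), (II) or (III) at $z$.
\end{thm}

\begin{proof}
We first check that, in either direction, we may assume that $c=b$, that $\PB_S(\af)=S'$ is smooth, and that $f$ is the system of generators in (i), (ii) or (iii). If $X$ is smooth, this was shown above, up to a linear change of $x$.

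Conversely, an ideal of type (I), (II) or (III) lies in the square of the maximal ideal. So $c=b$ and $A=S$. The conditions on differentials imply that the subscheme of $S\times\PB^{c-1}$ given by $h\wedge\eta=0$ in type (I), and by $N\eta=0$ in the other types, is smooth of dimension $\dim S$ over a neighborhood of $o$. Its fibers over $S$ are nonempty linear spaces, so it is irreducible. In type (II) this forces $\af$ to have height $2$. In type (III), $\af$ is the generic Pfaffian ideal and has height $3$. By the Koszul, Hilbert--Burch and Pfaffian resolutions, the given generators are minimal and this subscheme is $\PB_S(\af)$.

By Lemma~\ref{lem:sl2}, the subscheme $\Sigma'=\{\xi=\eta=0\}$ of $L$ is defined in $Q$ by the $\lambda(\kappa_{ij})$. We compute it in each case.

\emph{Case (i).} Here $t\lambda=h\wedge\xi$ and $s\lambda=h\wedge\eta$. In Pl\"ucker coordinates,
\[
Q=\{(w,\Pi)\in S\times\Gr(2,c)\mid h(w)\in\Pi\},
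\]
which is smooth. We have $\xi,\eta\in\Pi$, so $(\xi,\eta)$ is locally generated by four elements. The Koszul relations of $f$ are $h_0$ times those of $h$, so $\Sigma'$ is the divisor $h_0=0$ in $Q$. It has codimension $4$ in $L$.

This divisor is smooth at $(o,\Pi)$ if and only if $dh_0$ is nonzero on $dh^{-1}(\Pi)$. For $c=2$ this says that $dh_0\ne0$. For $c\ge3$ it holds for all $\Pi$ if and only if $dh_0,\dots,dh_c$ are independent. Indeed, if $dh_0=\sum\alpha_idh_i$, then it fails for $\Pi\subseteq\ker\alpha$.

\emph{Case (ii).} Let $N_1,N_2$ be the rows of $N$. Then $t\lambda=N\xi$ and $Q=S\times\PB^1$, and $(\xi,\eta)$ has six generators. We have $f=N_1\times N_2$ and
\[
f\times\xi=(N_1\cdot\xi)N_2-(N_2\cdot\xi)N_1.
\]
So $\Sigma'$ is defined by the three equations $\lambda_1N_2-\lambda_2N_1=0$. It is smooth of codimension $3$ in $Q$, that is, of codimension $6$ in $L$, along $\{o\}\times\PB^1$ exactly under the condition in (II).

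\emph{Case (iii).} Here $t\lambda=N\xi$ and $s\lambda=N\eta$. So $\lambda\cdot\xi=\lambda\cdot\eta=0$, and $(\xi,\eta)$ is locally generated by eight elements. The variety $Q$ is the hypersurface $f\cdot\lambda=0$ in $S\times\PB^4$. It is normal, being smooth outside $Z\times\PB^4$.

View $N$ as a bivector, so that $f=\frac12N\wedge N$. Contraction with $\xi$ shows that the $\lambda(\kappa_{ij})$ are, up to sign, the coordinates of $\lambda\wedge N$. The ideal they generate contains $f\cdot\lambda$. Hence $\Sigma'$ is the zero scheme in $S\times\PB^4$ of the section $N$ of the rank $6$ bundle $\bigwedge^2(\CB^5/\CB\lambda)$.

This scheme is smooth of codimension $6$ in $S\times\PB^4$, that is, of codimension $8$ in $L$, along $\{o\}\times\PB^4$ if and only if $dN\colon T_oS\to\bigwedge^2(\CB^5/\CB\lambda)$ is surjective for every $\lambda\ne0$. Every skew form on $\CB^5$ has a nonzero kernel. So this is equivalent to surjectivity onto $\bigwedge^2\CB^5$, which is the condition in (III).

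Now assume that $X$ is smooth. The normalization $T\to L$ is an isomorphism over $S\setminus Z$. So $\overline R^{\SL}$ is finite and birational over $R^{\SL}=\OC_S[\lambda]$. The two rings are equal, since $Q$ is normal in all three cases. By Lemma~\ref{lem:bundles}(1), the diagonal torus of $\SL$ acts trivially on $\overline R/(\xi,\eta)$, and hence so does $\SL$. Therefore $\OC_S[\lambda]\to\overline R/(\xi,\eta)$ is surjective. By Nakayama's lemma, $T=L$ near $\Sigma$. So $\Sigma'=\Sigma$ is smooth of codimension $2k$, and the computations above give (I), (II) or (III).

Conversely, assume (I), (II) or (III). At each point over $o$, the scheme $\Sigma'$ is smooth and is cut out in $L$ by as many equations as its codimension. So $L$ is smooth at these points. It is also smooth where $\eta\ne0$, by \eqref{eq:etachart}. Thus $L$ is smooth over $(o,0,0)\in U$. Outside $\{s=\xi=0\}$, the ideals $\lf$ and $\qf$ agree and define a smooth variety. So $L$ is smooth after shrinking $S$. By Lemma~\ref{lem:symmetric}, $X$ is $L\times\AB^{a-c-1}$ over each chart $\tilde y_j=1$. In the remaining charts $B'$ is smooth. Hence $X$ is smooth.
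\end{proof}

To finish the proof of Theorem~\ref{intro:smooth}, we present the flip as a variation of $\GB_m$-quotients in the manner of \cite{Tha96}.

\begin{prop}\label{prop:standard}
Assume that $X$ is smooth and $(A,B)$ has excess. Then no normalization is needed to obtain $X$, $X_0$ or $X^+$. The variety $X^+$ is smooth and the flip is standard.
\end{prop}

\begin{proof}
In every local model, $L$, $\Bl_{\tilde B}X'$ and $\PB_A(I_{Z/A})$ are smooth. For $f\ne0$ this was just shown, and for $f=0$ it is clear. The blowup of $B'$ lies between $X$ and $\Bl_{\tilde B}X'$, so all three agree. The strict transform of $A$ in $\Bl_BY$ is the smooth variety $\PB_A(I_{Z/A})$. Thus $X$ and $X^+$ are smooth, and they are the blowups of $I_AI_{A\cup B}$ and $I_BI_{A\cup B}$.

Over the charts of $\Bl_{A\cup B}Y$ given by elements of $I_AI_B$, both are isomorphic to $\Bl_{A\cup B}Y$. By Lemma~\ref{lem:ideals}, the other charts are given by the $\ell_j(x)$; take $j=1$. Let $R$ be the ring of the chart $\lambda_1=1$ of $L$. Put $\hat R=R[\tilde y,\tilde v]$, with $\deg\tilde y_i=1$ and $\deg\tilde v_i=-1$, and substitute
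\[
x=s\xi,\qquad y=s\tilde y,\qquad v=t\tilde v.
\]
Then $x-f=t\eta$ and $\ell_j(x)=st\lambda_j$. So the ring of our chart is generated over $\OC_S[\lambda]$ by the products of one of $\xi,\tilde y$ with one of $\eta,\tilde v$. This is $\hat R_0$, which is normal because $\hat R$ is regular.

Moreover $I_A\hat R_0=s\hat R_1$ and $I_B\hat R_0=t\hat R_{-1}$. Over this chart we therefore have
\[
X=\Proj\bigoplus_{m\ge0}\hat R_m,\qquad X^+=\Proj\bigoplus_{m\ge0}\hat R_{-m}.
\]
At a fixed point of the smooth variety $\Spec\hat R$ all weights are $0$ or $\pm1$. By Luna's slice theorem the flip is standard.
\end{proof}

\begin{eg}\label{eg:types}
Let $f$ consist of $b$ quadrics on $\PB^m$. Let $Y_1$ be the projective completion of the total space of $\OC_{\PB^m}(2)^{\oplus b}$, and put $Y=Y_1\times\PB^1$. Let $A$ be the zero section times a point, and let $B$ be the graph of $f$ times $\PB^1$. Then $a=b+1$ and $Z=V(f)\subseteq\PB^m$. The following choices give smooth projective varieties $X$ with a $K_X$-extremal small contraction:
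\begin{itemize}
\item $m=2$ and $f=(w_1^2,w_1w_2)$, a line with an embedded point: type (I), $\dim X=5$;
\item $m=4$ and $Z$ the cone over a twisted cubic: type (II), $\dim X=8$;
\item $m=10$ and $Z$ the cone over $\Gr(2,5)$: type (III), $\dim X=16$.
\end{itemize}
\end{eg}

\section{Existence of contractions when \texorpdfstring{$a\le b$}{a <= b}}\label{sec:aleb}

We now prove Theorem~\ref{intro:counter}.

\begin{prop}\label{prop:aleb}
Assume that $a\le b$. Then $X$ is smooth if and only if $B'$ is smooth. In that case $X\dashrightarrow X_0$ is a morphism if and only if $B'=\tilde B$.
\end{prop}

\begin{proof}
The first assertion follows from Remark~\ref{rem:hyper} and Lemma~\ref{lem:hyper}(3). Let $X$ be smooth. If $B'=\tilde B$, then \eqref{eq:linear} holds and the map is a morphism. Conversely, if it is a morphism, then $I_{A\cup B}\OC_X$ is invertible. This ideal agrees with $\OC_X(-E-F)$ outside $\varphi^{-1}(Z)$, which has codimension $\ge2$, so \eqref{eq:linear} holds. As $I_{B'}$ has no proper reduction, $B'=\tilde B$.
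\end{proof}

The next example transplants Zariski's nef divisor that is not semiample \cite[Section 2.3.A]{Laz04} into a fiber of $\varphi$.

\begin{prop}\label{prop:counter}
For $a=16$ and every $b\ge16$, there is a pair with excess in $Y=\AB^{b+2}$ such that $X$ is smooth and has no small contraction over $Y$.
\end{prop}

\begin{proof}
Choose a smooth cubic $C\subseteq\PB^2$ and distinct points $p_1,\dots,p_{12}\in C$ such that $\OC_C(4)(-\sum p_i)$ is not torsion. We may assume that the first coordinate of each $p_i$ is nonzero. Let $V_d$ be the space of forms of degree $d$ in $w_1,w_2$. Choose $\gamma\in V_{12}$ with distinct zeros $q_1,\dots,q_{12}\in\PB^1$. Choose $h_0,h_1,h_2\in V_{24}$ with $(h_0:h_1:h_2)(q_i)=p_i$. Take the local model with $S=\AB^2$, $c=a=16$ and
\[
f=(\gamma w_1^{12},\gamma w_1^{11}w_2,\dots,\gamma w_2^{12},h_0,h_1,h_2).
\]
The scheme $Z$ is supported at the origin, so there is excess. Write $\xi=(\alpha_0,\dots,\alpha_{12},\beta_0,\beta_1,\beta_2)$. We regard $C$ as a curve in the plane $\Lambda=\{\alpha=0\}$ of the fiber $\PB^{15}\subseteq X'$ over the origin.

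The map $f\colon\PB^1\to\PB^{15}$ is a closed embedding. Indeed, the $\alpha_j$ embed $\{\gamma\ne0\}$, and the curve meets $\Lambda$ with multiplicity one at each of the distinct points $p_i$. Hence $B'\cong\Bl_0\AB^2$ and $X$ is smooth. Moreover $B'\cap C$ is the reduced scheme $\{p_1,\dots,p_{12}\}$. So $M=-4E-F$ restricts to $\OC_C(4)(-\sum p_i)$ on the strict transform $\tilde C$ of $C$.

We claim that the elements of degree $\le4$ generate $I_{B'}$ at every point of $\PB^{15}\setminus C$. Choose a linear form $\Gamma$ and quadratic forms $H_i$ in $\alpha$ that become $\gamma$ and $h_i$ under $\alpha_j=w_1^{12-j}w_2^j$. The following are relations:
\[
w_2\alpha_j-w_1\alpha_{j+1},\qquad \alpha_i\alpha_{j+1}-\alpha_{i+1}\alpha_j,\qquad \beta_i\Gamma(\alpha)-H_i(\alpha).
\]
Outside $\Lambda$, their common zeros lie in the charts $\alpha_0=1$ and $\alpha_{12}=1$. In the first chart, put $u=\alpha_1$. Together with $g_1$ and $v$, the equations become
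\[
\alpha_j=u^j,\quad w_2=uw_1,\quad \beta_i\gamma(1,u)=h_i(1,u),\quad s=f_1,\quad v=0.
\]
Since $\gamma$ and $h_0$ are coprime, these define a smooth irreducible surface, which is $B'$. The second chart is similar.

On $\Lambda\setminus C$ we need a relation that does not vanish. Let $\theta$ be the equation of $C$. Then $\theta(h_0,h_1,h_2)\in\gamma V_{60}$. For $d\ge11$ we have $V_{d+24}=\gamma V_{d+12}+h_0V_d$. Applying this twice gives $V_{60}=V_{12}\cdot\langle f\rangle^2$, where $\langle f\rangle$ is the span of the $f_i$. Thus $\theta(h_0,h_1,h_2)=P_0(f)$ for a cubic form $P_0\in(\alpha)$. The relation $\theta(\beta)-P_0$ has no zero on $\Lambda\setminus C$, and the claim follows.

The divisor $M$ is positive on the curves contracted by $\pi$, and on the curves in fibers of $\varphi$ away from the origin. By the claim, the only other $\varphi$-contracted curve that can lie in its base locus is $\tilde C$, and $M\cdot\tilde C=0$. So $M$ is nef over $Y$, and $\tilde C$ spans the second extremal ray of $\overline{\mathrm{NE}}(X/Y)$.

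A small contraction over $Y$ would contract exactly this ray. Since $\operatorname{Pic}X=\mathbb ZE\oplus\mathbb ZF$, the pullback of a relatively ample divisor would be a positive multiple of $M$ that is trivial on $\tilde C$. This contradicts the choice of the $p_i$.
\end{proof}

\section{Application to smooth Fano fourfolds}\label{sec:fano}

For a smooth Fano variety $X$, the \emph{Lefschetz defect} $\delta_X$ is the largest codimension of the image of $N_1(D)\to N_1(X)$, as $D$ runs over the prime divisors. We use two results.
\begin{itemize}
\item If $\delta_X\ge4$, then $X$ is the product of a del Pezzo surface and another Fano variety \cite[Theorem 3.3]{Cas12}.
\item If $\delta_X=3$, then $X$ is the blowup of a $\PB^2$-bundle over a smooth Fano variety $W$, with $\rho(W)=\rho(X)-4$, along three disjoint smooth subvarieties of codimension two. They are finite over $W$, and at least two are sections \cite[Theorem 1.4]{CRS22}.
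\end{itemize}

\begin{thm}\label{thm:fano}
If $X$ is a smooth Fano fourfold with a small contraction over $Y$, then $\rho(X)\le5$. Equality holds for a suitable triple $(Y,A,B)$.
\end{thm}

\begin{proof}
The contraction is $K_X$-extremal. By Theorem~\ref{thm:main}, $a>b\ge2$ and $Z\ne\emptyset$. Since $A\nsubseteq B$, the center $A$ is a curve. The kernel of $\varphi_*\colon N_1(X)\to N_1(Y)$ has dimension two, and $\varphi(E)=A$. So the curves in $E$ span a subspace of dimension at most three, and $\delta_X\ge\rho(X)-3$.

A product of del Pezzo surfaces has no small contraction. Thus if $\rho(X)\ge6$, then $\delta_X=3$ and $\rho(X)=6$, and $X$ maps to a smooth surface $W$ with $\rho(W)=2$ as above. By \cite[Theorem 1.1]{Kaw89}, the exceptional locus of a $K$-extremal small contraction of a smooth projective fourfold is a disjoint union of copies of $\PB^2$. Every morphism $\PB^2\to W$ is constant, since $\rho(W)>1$. So some fiber of $X\to W$ contains $\PB^2$. But the only two-dimensional component of such a fiber is the strict transform of a fiber of the $\PB^2$-bundle. It has a birational morphism that contracts a curve, so it is not $\PB^2$. Hence $\rho(X)\le5$.

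For equality, take a line $l\subseteq\PB^3$, a point $p\notin l$, and a plane $\Pi$ through $p$ not containing $l$. Let $\tilde\Pi$ be the preimage of $\Pi$ in $\Bl_l\PB^3$, and put
\[
Y=\Bl_l\PB^3\times\PB^1,\qquad A=\{p\}\times\PB^1,\qquad B=\tilde\Pi\times\{0\}.
\]
Then $Z$ is a reduced point. So $X$ is smooth, has a small contraction over $Y$, and has $\rho(X)=5$. Let $H_1$ and $H_2$ be the pullbacks of the hyperplane classes of $\PB^3$ and $\PB^1$, and let $D$ be the exceptional divisor over $l$. Then
\[
-K_X=H_1+H_2+(H_1-D)+(H_1-E)+(H_1+H_2-E-F).
\]
All five summands are base-point-free. For the last one, choose linear forms $x,y_1,y_2$ on $\PB^3$ and $v$ on $\PB^1$ with $I_A=(x,y_1,y_2)$ and $I_B=(x,v)$. Then $I_{A\cup B}=(x,y_1v,y_2v)$, and \eqref{eq:linear} applies.

A curve of degree zero on the first four summands is contracted by $\pi$, so it has positive degree on the fifth. Thus $-K_X$ is base-point-free and positive on every curve, and hence ample.
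\end{proof}

\begin{rem}
The fourfold just constructed is toric, so it is not new as a Fano variety. Its role is to show that the bound is sharp.
\end{rem}

\begin{thebibliography}{ORSW23}
\bibitem[BB73]{BB73} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.
\bibitem[BE73]{BE73} D.~A.~Buchsbaum and D.~Eisenbud, \emph{What makes a complex exact?}, J. Algebra \textbf{25} (1973), 259--268.
\bibitem[BE77]{BE77} D.~A.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.
\bibitem[Cas12]{Cas12} C.~Casagrande, \emph{On the Picard number of divisors in Fano manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 363--403.
\bibitem[CRS22]{CRS22} C.~Casagrande, E.~A.~Romano and S.~A.~Secci, \emph{Fano manifolds with Lefschetz defect 3}, J. Math. Pures Appl. \textbf{163} (2022), 625--653; version incorporating the corrigendum, arXiv:2201.02413.
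\bibitem[FH18]{FH18} B.~Fu and J.-M.~Hwang, \emph{Special birational transformations of type $(2,1)$}, J. Algebraic Geom. \textbf{27} (2018), 55--89.
\bibitem[Kaw89]{Kaw89} Y.~Kawamata, \emph{Small contractions of four-dimensional algebraic manifolds}, Math. Ann. \textbf{284} (1989), 595--600.
\bibitem[Kee93]{Kee93} S.~Keel, \emph{Intersection theory of linear embeddings}, Trans. Amer. Math. Soc. \textbf{335} (1993), 195--212.
\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem[Mas26]{Mas26} Y.~Masamura, \emph{Relative cone of curves and contractions of a successive blowup}, arXiv:2609.18936.
\bibitem[MY26]{MY26} Y.~Masamura and T.~Yoshida, \emph{A construction of smooth varieties admitting small contractions}, arXiv:2601.13527.
\bibitem[NR54]{NR54} D.~G.~Northcott and D.~Rees, \emph{Reductions of ideals in local rings}, Proc. Cambridge Philos. Soc. \textbf{50} (1954), 145--158.
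\bibitem[ORSW23]{ORSW23} G.~Occhetta, E.~A.~Romano, L.~E.~Sol\'a Conde and J.~A.~Wi\'sniewski, \emph{Small bandwidth $\CB^*$-actions and birational geometry}, J. Algebraic Geom. \textbf{32} (2023), 1--57.
\bibitem[Tha96]{Tha96} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.
\bibitem[Tsu22]{Tsu22} T.~Tsukioka, \emph{On weak Fano manifolds with small contractions obtained by blow-ups of a product of projective spaces}, Adv. Geom. \textbf{22} (2022), 451--461.
\bibitem[Tsu23]{Tsu23} T.~Tsukioka, \emph{Some examples of log Fano structures on blow-ups along subvarieties in products of two projective spaces}, Geom. Dedicata \textbf{217} (2023), Paper No.~2.
\end{thebibliography}
\end{document}
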